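\documentclass[11pt, twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exam}[theor]{Example}
\newtheorem{termnot}[theor]{Terminology and notation}
\numberwithin{equation}{section}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mbC}{\mathbf{C}}
\newcommand{\mbD}{\mathbf{D}}
\newcommand{\mbS}{\mathbf{S}}
\newcommand{\mbT}{\mathbf{T}}
\newcommand{\mbX}{\mathbf{X}}
\newcommand{\mbbQ}{\mathbb{Q}}
\newcommand{\mbbZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spt}{\mathrm{Spt}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\uhr}{{\upharpoonright}}

\title[Limit laws for nonrigid structures]
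{A short proof of the limit laws \\ for random nonrigid structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a finite relational vocabulary containing a symbol of arity at least 2.
Ahlman and Koponen proved that the finite structures whose automorphism group is a given group,
or contains a given group, or moves a given number of elements, obey a first-order limit law with
finitely many limits, all rational. They also proved that the ratio of the sizes of two such classes
converges to a rational number or to $\infty$.
We give a short proof, which covers labelled and unlabelled structures together and applies to every
class defined by the action of the automorphism group on the elements that it moves.
Once this action and the substructure on the moved elements are fixed, what remains is essentially
a uniformly random structure for another vocabulary, and the classical zero-one law applies to it.
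\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

\noindent
Two classical facts describe a large random structure for a finite relational vocabulary
with a symbol of arity at least 2. It is almost surely {\em rigid}, meaning that the identity is its only
automorphism \cite{ER, Fag77, Ober}, and each first-order sentence is almost surely true or almost
surely false in it \cite{Fag76, Gleb}.

Cameron \cite{Cam} studied what happens when a graph is required to have symmetries. He showed that, among
the $n$-vertex graphs whose automorphism group contains a given finite group $G$, the proportion whose
group is exactly $G$ has a rational limit. Ahlman and Koponen \cite{AK} proved results of this kind for
relational structures and added logical limit laws. Koponen \cite{Kop} then used their results to
determine the typical automorphism groups. The purpose of this article is to give a short proof of the three main
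theorems of \cite{AK}. Numbered references to \cite{AK} are to the arXiv version of May 2013.

The notation mostly follows \cite{AK}. The vocabulary consists of $\rho$ relation symbols of positive arity.
The largest arity is $r \geq 2$, and $R$ is a fixed symbol of arity $r$.
We write $\mbS_n$ for the set of structures on $[n] = \{1, \ldots, n\}$, and $\mbS$ for the union of
these sets over $n \geq 1$. If $\mbC \subseteq \mbS$ then $\mbC_n = \mbC \cap \mbS_n$.
The number of elements moved by a permutation $g$ is $\spt(g)$.
The {\em support} $\Spt^*(\mcM)$ of a structure $\mcM$ consists of the elements moved by at least one
automorphism, and
\[
\spt^*(\mcM) = |\Spt^*(\mcM)|, \qquad \spt(\mcM) = \max\{\spt(g) : g \in \Aut(\mcM)\}.
\]

Call a nonempty set $\mbC \subseteq \mbS$ a {\em symmetry class} if membership of $\mcM$ in $\mbC$ depends
only on the isomorphism type of $\Aut(\mcM)$ as a permutation group on $\Spt^*(\mcM)$.
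For a finite group $G$ and an integer $m \geq 2$, each of the conditions
\begin{equation}\label{five}
\begin{gathered}
G \leq \Aut(\mcM), \qquad G \cong \Aut(\mcM), \\
\spt^*(\mcM) = m, \qquad \spt^*(\mcM) \geq m, \qquad \spt(\mcM) \geq m
\end{gathered}
\end{equation}
defines a symmetry class, where $\leq$ means `is isomorphic to a subgroup of'.
Only nonemptiness needs a comment. The last three conditions hold for the $m$-element structure
with empty relations. For the first two, Frucht's theorem \cite{Fru} provides a finite graph with automorphism
group isomorphic to $G$. Let $R$ hold of the tuples $(u, \ldots, u, v)$ with $u$ and $v$ adjacent,
and leave the other relations empty.

\begin{theor}\label{ratios}
If $\mbC$ and $\mbD$ are symmetry classes, then $\lim_{n\to\infty} |\mbC_n|/|\mbD_n|$ exists in
$\mbbQ \cup \{\infty\}$.
\end{theor}

\begin{theor}\label{laws}
Let $\mbC$ be a symmetry class.\\
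(i) There is a finite set $Q \subseteq \mbbQ$ such that, for every first-order sentence $\varphi$, the
proportion of members of $\mbC_n$ that satisfy $\varphi$ converges to an element of $Q$.\\
(ii) If no member of $\mbC$ is rigid, then for some $\varphi$ the limit is neither $0$ nor $1$.
\end{theor}

\begin{theor}\label{unlabelled}
Theorems~\ref{ratios} and~\ref{laws} remain true when structures are counted up to isomorphism.
\end{theor}

\noindent
For the classes (\ref{five}) these statements give Theorems~1.1--1.3 of \cite{AK}, together with the
failure of the zero-one law noted there. We do not treat the variants for irreflexive or symmetric relations
indicated in \cite[Remark~1.5]{AK}. Apart from Frucht's theorem, the only result that we quote is the classical
zero-one law.

\begin{theor}[Glebskii et al.\ \cite{Gleb}, Fagin \cite{Fag76}]\label{classical}
For every finite relational vocabulary and every first-order sentence over it, the proportion of all structures on $[n]$
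that satisfy the sentence converges to $0$ or to $1$.
\end{theor}

\noindent
The article is organised as follows.
Section~\ref{support} shows that structures with large support are negligible. A two-line averaging argument
takes the place of the Ramsey type argument in \cite[Section~3]{AK}.
In Section~\ref{cores} we assign to each structure exactly one {\em core}. This partitions $\mbS_n$, so the
overlaps estimated in \cite[Sections~4 and~5]{AK} do not arise. A single bijection then both counts the
structures that extend a core and transfers Theorem~\ref{classical} to them. It replaces the extension axioms and the
back-and-forth argument of \cite[Section~6]{AK}.
Section~\ref{estimates} sums over cores and proves Theorem~\ref{ratios}, and Section~\ref{limits} reads off
Theorem~\ref{laws} from the same sum. Both sections allow a structure to be weighted by its number of
automorphisms, which yields Theorem~\ref{unlabelled} in Section~\ref{unlab}.

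The general plan, to bound the support and then split a class into finitely many pieces with zero-one laws, is
that of Ahlman and Koponen. For graphs the first step goes back to Cameron.
The sets $\mbT_n(c)$ below and their cardinalities are essentially those of \cite[Section~4]{AK}, and the
sentence used for Theorem~\ref{laws}(ii) is modelled on their definition of the support.
The remaining tools are standard: the double counting behind the Cauchy--Frobenius lemma, the union bound of the
classical rigidity proofs, a relative form of Wielandt's closure of a permutation group \cite{Wie}, and
the elimination of finitely many named elements by means of new relation symbols.

\begin{termnot}
An {\em atom over} a set $X$ is an expression $S(\bar a)$, where $S$ is a relation symbol and $\bar a$ is a
tuple from $X$ of the appropriate length. A structure on $X$ is thus an assignment of truth values to the atoms over $X$.
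Permutations act coordinatewise on tuples and atoms, and the automorphisms of a structure are the permutations
that preserve truth values. The orbit of $\bar a$ under a group $K$ is written $K\bar a$.
For $p \leq n$ we identify the symmetric group $\Sym_p$ with the subgroup of $\Sym_n$ that fixes every element
outside $[p]$. Probabilities are uniform, and all limits are taken as $n \to \infty$.
\end{termnot}

\section{An upper bound for the support}\label{support}

\noindent
The result of this section is Proposition~\ref{tail}. It says that structures with large support are rare, even if
each is counted once for every automorphism.

\begin{lem}\label{half}
Every $\mcM \in \mbS$ has an automorphism that moves at least half of the elements of $\Spt^*(\mcM)$.
\end{lem}

\begin{proof}
The stabiliser of an element of the support is a proper subgroup, so a random automorphism moves that
element with probability at least $1/2$. Hence the expected number of moved elements is at least $\spt^*(\mcM)/2$.
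\end{proof}

\begin{prop}\label{tail}
For every integer $p \geq 0$ there is an integer $T \geq p$ such that
\[
\sum_{\mcM \in \mbS_n,\ \spt^*(\mcM) > T} |\Aut(\mcM)| \ = \ o\big(|\mbS_{n-p}|\big).
\]
\end{prop}

\begin{proof}
Let $1 \leq s \leq n$. If $\mcM \in \mbS_n$ and $\spt^*(\mcM) = s$, then $|\Aut(\mcM)| \leq s! \leq n^s$, and by
Lemma~\ref{half} some $g \in \Aut(\mcM)$ has $s/2 \leq \spt(g) \leq s$.
There are at most $\binom{n}{s}s! \leq n^s$ permutations $g$ of this kind.
Each of them moves at least $sn^{r-1}/2$ atoms, namely the atoms $R(\bar a)$ whose first entry it moves.
In a random member of $\mbS_n$, the truth value is constant on a given cycle of $\ell \geq 2$ atoms with probability
$2^{1-\ell} \leq 2^{-\ell/2}$, independently for different cycles.
So $g$ is an automorphism with probability at most $2^{-sn^{r-1}/4}$.

Put $x = 2^{-n^{r-1}/5}$. Since $r \geq 2$, we have $n^2 2^{-n^{r-1}/4} \leq x \leq 1/2$ for large $n$.
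The sum in the proposition is then at most
\[
|\mbS_n| \sum_{s > T} \Big(n^2\, 2^{-n^{r-1}/4}\Big)^s \ \leq \ x^T |\mbS_n|.
\]
At most $\rho r p n^{r-1}$ atoms have an entry in $[p]$, so $|\mbS_n| \leq x^{-5\rho r p}|\mbS_{n-p}|$.
As $x \to 0$, we may take $T = 5\rho r p + 1$.
\end{proof}

\section{Structures with a given core}\label{cores}

\noindent
The core of a structure records the substructure on the support and the action of the automorphism group on it.
In this section we count the structures with a given core and prove a zero-one law for them.

\begin{defin}
A {\em core of size $p \geq 0$} is a pair $c = (\mcA, K)$, where $\mcA$ is a structure on $[p]$ and $K$ is a subgroup of
$\Aut(\mcA)$ with no fixed point in $[p]$, such that
\begin{equation}\label{closed}
\text{if $g \in \Aut(\mcA)$ and $g(\bar a) \in K\bar a$ for all $\bar a \in [p]^{r-1}$, then $g \in K$.}
\end{equation}
There are finitely many cores of each size. The only core of size $0$ consists of the empty structure and the trivial group.

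Given $\mcM \in \mbS_n$ with $\spt^*(\mcM) = p$, renumber $[n]$ so that the support comes first, keeping the order within the
support and within its complement. This gives a copy $\mcM^\circ$ of $\mcM$ with support $[p]$. We put
\[
\core(\mcM) \ = \ \big(\mcM^\circ \uhr [p], \ \Aut(\mcM^\circ)\big).
\]
\end{defin}

\begin{lem}\label{iscore}
For every $\mcM \in \mbS$, the pair $(\mcA, K) = \core(\mcM)$ is a core.
\end{lem}

\begin{proof}
Only (\ref{closed}) needs proof, so let $g$ satisfy its hypothesis. Then $g$ preserves the truth values in $\mcM^\circ$ of the
atoms over $[p]$. Any other atom has at most $r-1$ entries in $[p]$, so it has the same image under $g$ as under some
member of $K = \Aut(\mcM^\circ)$. Its truth value is therefore preserved too, and $g \in \Aut(\mcM^\circ) = K$.
\end{proof}

\noindent
For the rest of the section fix a core $c = (\mcA, K)$ of size $p$. For $n > p$ let $Y = [n] \setminus [p]$ and
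\[
\mbT_n(c) \ = \ \{\mcM \in \mbS_n : \mcM \uhr [p] = \mcA \text{ and } K \subseteq \Aut(\mcM)\}.
\]
A random member of $\mbT_n(c)$ is obtained by tossing one fair coin for each $K$-orbit of atoms that have an entry in $Y$.

\begin{lem}\label{transfer}
(i) There is a polynomial $P_K$ with integer coefficients, not depending on $\mcA$, such that
$|\mbT_n(c)| = 2^{P_K(n)} \geq |\mbS_{n-p}|$.\\
(ii) For every sentence $\varphi$, the proportion of members of $\mbT_n(c)$ that satisfy $\varphi$ converges to some
$\delta_c(\varphi) \in \{0,1\}$.
\end{lem}

\begin{proof}
A {\em pattern} is an atom over $[p] \cup \{*\}$ in which the star $*$ occurs. The group $K$ acts on patterns, fixing $*$.
Form a new finite vocabulary with one symbol $R_O$ for each orbit $O$ of patterns. Its arity $j(O)$ is the number of stars in
a member of $O$.

Every atom over $[n]$ with an entry in $Y$ has a unique expression as $\pi(\bar b)$, the result of replacing the stars of a pattern
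$\pi$, from left to right, by the entries of a tuple $\bar b$ from $Y$.
Since $K$ fixes $Y$ pointwise, the orbit of this atom is $\{\pi'(\bar b) : \pi' \in K\pi\}$. Hence the rule
\[
\mcM' \models R_{K\pi}(\bar b) \quad \Longleftrightarrow \quad \mcM \models \pi(\bar b)
\]
defines a bijection $\mcM \mapsto \mcM'$ from $\mbT_n(c)$ onto the set of {\em all} structures on $Y$ for the new vocabulary.
This proves (i) with
\[
P_K(n) \ = \ \sum_O (n-p)^{j(O)},
\]
because the patterns whose entries are all stars already contribute $\log_2|\mbS_{n-p}|$.

For (ii), allow the elements of $[p]$ as constants in formulas. We translate each formula $\psi(\bar y)$, built with
$\neg$, $\wedge$ and $\exists$, into a formula $\psi'(\bar y)$ of the new vocabulary that does not depend on $n$.
An atomic formula without variables becomes its truth value in $\mcA$. An equation between two variables is kept, and an equation between a
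variable and a constant becomes false. Any other atomic formula has the form $\pi(\bar y)$ for a pattern $\pi$ and a list $\bar y$ of
variables, possibly with repetitions, and it becomes $R_{K\pi}(\bar y)$. The translation commutes with $\neg$ and $\wedge$, and
\[
\big(\exists y\, \psi\big)' \ = \ \exists y\, \psi' \ \vee \ \bigvee_{a \in [p]} \big(\psi[a/y]\big)',
\]
where $\psi[a/y]$ is $\psi$ with $a$ substituted for $y$. By induction on the number of connectives and quantifiers,
$\mcM \models \psi(\bar b)$ if and only if $\mcM' \models \psi'(\bar b)$, for all $\mcM \in \mbT_n(c)$ and all $\bar b$ from $Y$.
Now apply Theorem~\ref{classical} to $\varphi'$.
\end{proof}

\noindent
The following observation will be used twice.
\begin{itemize}
\item[$(\dagger)$] If $\bar a, \bar a' \in [n]^{r-1}$ lie in different $K$-orbits, then the atoms $R(\bar a, b)$ and $R(\bar a', b)$,
for $b \in Y$, lie in $2(n-p)$ different $K$-orbits. So in a random member of $\mbT_n(c)$ their truth values are independent fair coins.
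\end{itemize}

\begin{lem}\label{full}
The proportion of $\mcM \in \mbT_n(c)$ with $\Aut(\mcM) = K$ converges to $1$.
\end{lem}

\begin{proof}
Take $T$ from Proposition~\ref{tail}. By Lemma~\ref{transfer}(i), a random $\mcM \in \mbT_n(c)$ has $\spt^*(\mcM) \leq T$ with
probability tending to $1$. At most $n^T$ permutations move at most $T$ elements. So it suffices to show that each
$g \in \Sym_n \setminus K$ with $\spt(g) \leq T$ is an automorphism of $\mcM$ with probability at most $2^{-(n-p-T)}$.

Suppose first that $g(\bar a) \in K\bar a$ for all $\bar a \in [n]^{r-1}$. Constant tuples show that $g$ fixes $Y$ pointwise, so
$g \in \Sym_p$. By (\ref{closed}), $g \notin \Aut(\mcA)$, and the probability is $0$.

Otherwise choose $\bar a \in [n]^{r-1}$ with $g(\bar a) \notin K\bar a$. If $g$ is an automorphism, then $R(\bar a, b)$ and
$R(g(\bar a), b)$ have the same truth value for each of the at least $n-p-T$ elements $b \in Y$ fixed by $g$.
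The bound follows from $(\dagger)$.
\end{proof}

\noindent
The map $\mcM \mapsto (\Spt^*(\mcM), \mcM^\circ)$ is a bijection from the set of $\mcM \in \mbS_n$ with core $c$ onto the set of
pairs $(X, \mcN)$ such that $X$ is a $p$-element subset of $[n]$, $\mcN \in \mbT_n(c)$ and $\Aut(\mcN) = K$. Put
\[
f_c(n) \ = \ \binom{n}{p} 2^{P_K(n)}.
\]
Since $\mcM \cong \mcM^\circ$, Lemmas~\ref{transfer} and~\ref{full} show that, for every sentence $\varphi$,
\begin{equation}\label{onecore}
\big|\{\mcM \in \mbS_n : \core(\mcM) = c, \ \mcM \models \varphi\}\big| \ = \ \big(\delta_c(\varphi) + o(1)\big) f_c(n).
\end{equation}
In particular, every core is the core of some structure.

\section{Asymptotic estimates and comparison of classes}\label{estimates}

\noindent
We now sum (\ref{onecore}) over the cores of a symmetry class and deduce Theorem~\ref{ratios}.
In this section and the next, $w$ is either of the two weight functions
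\[
w(\mcM) = 1, \qquad w(\mcM) = |\Aut(\mcM)|,
\]
and $w(\mbX) = \sum_{\mcM \in \mbX} w(\mcM)$ for $\mbX \subseteq \mbS_n$.
All structures with core $c = (\mcA, K)$ have the same weight $w_c$, which is $1$ or $|K|$.
We prove Theorems~\ref{ratios} and~\ref{laws} with $w(\mbX)$ in place of $|\mbX|$. The theorems as stated are the case $w = 1$.

\begin{lem}\label{compare}
For any two cores $c$ and $c'$, the limit of $f_c(n)/f_{c'}(n)$ exists in $\mbbQ \cup \{\infty\}$.
\end{lem}

\begin{proof}
The quotient is $2^{P(n)}\binom{n}{p}/\binom{n}{p'}$, where $P$ is a polynomial with integer coefficients and $p, p'$ are the two sizes.
If $P$ is not constant, then $2^{P(n)}$ tends to $0$ or $\infty$ at least exponentially fast and decides the limit.
If $P$ is a constant $k$, then the limit is $0$, $2^k$ or $\infty$ according as $p < p'$, $p = p'$ or $p > p'$.
\end{proof}

\noindent
Let $\mbC$ be a symmetry class. Choose a member of $\mbC$, let $c_0$ be its core and $p_0$ the size of $c_0$, and take $T \geq p_0$ from
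Proposition~\ref{tail} applied to $p_0$. Let $\Gamma$ be the finite set of those cores of members of $\mbC$ that have size at most $T$.
Then $c_0 \in \Gamma$. By Lemma~\ref{compare} we can choose $d \in \Gamma$ of maximal growth, so that
\[
\lambda_c \ = \ \lim_{n\to\infty} f_c(n)/f_d(n)
\]
is a nonnegative rational number for every $c \in \Gamma$, and $\lambda_d = 1$.

\begin{prop}\label{main}
For every sentence $\varphi$,
\[
w\big(\{\mcM \in \mbC_n : \mcM \models \varphi\}\big) \ = \
\Big(\sum_{c \in \Gamma} w_c \lambda_c \delta_c(\varphi) + o(1)\Big) f_d(n).
\]
\end{prop}

\begin{proof}
As $\mbC$ is a symmetry class, its members with $\spt^* \leq T$ are exactly the structures whose core is in $\Gamma$.
By (\ref{onecore}) they contribute the right-hand side. By Proposition~\ref{tail} the other members of $\mbC_n$ have total
weight $o(|\mbS_{n-p_0}|)$, and $|\mbS_{n-p_0}| \leq f_{c_0}(n) = O(f_d(n))$ by Lemma~\ref{transfer}(i).
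\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratios}]
Taking a valid sentence for $\varphi$ gives the asymptotic formula
\begin{equation}\label{total}
w(\mbC_n) \ \sim \ \alpha f_d(n), \qquad \text{where } \alpha = \sum_{c \in \Gamma} w_c\lambda_c
\end{equation}
is a positive rational number. Likewise $w(\mbD_n) \sim \alpha' f_{d'}(n)$ for a core $d'$ and a positive rational number $\alpha'$.
In particular $\mbD_n$ is nonempty for large $n$. Now apply Lemma~\ref{compare} to $d$ and $d'$.
\end{proof}

\section{Logical limit laws}\label{limits}

\noindent
In this section we prove Theorem~\ref{laws}, keeping the notation of Section~\ref{estimates}.

\begin{proof}[Proof of Theorem~\ref{laws}(i)]
By Proposition~\ref{main} and (\ref{total}), the weighted proportion of members of $\mbC_n$ that satisfy $\varphi$ converges to
\begin{equation}\label{limit}
\frac{1}{\alpha}\sum_{c \in \Gamma} w_c \lambda_c \delta_c(\varphi).
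\end{equation}
This number is rational. Each $\delta_c(\varphi)$ is $0$ or $1$, so it takes at most $2^{|\Gamma|}$ values as $\varphi$ varies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{laws}(ii)]
Write $d = (\mcA, K)$. Its size $p$ is positive, since no member of $\mbC$ is rigid.
Obtain $\mcA^+$ and $\mcA^-$ from $\mcA$ by making all the atoms $R(a, \ldots, a)$ true and false, respectively.
Both structures are invariant under $K$. An automorphism of $\mcA^\pm$ that maps each $(r-1)$-tuple into its $K$-orbit
also preserves the truth values in $\mcA$ of the atoms $R(a, \ldots, a)$. It is therefore an automorphism of $\mcA$, and
lies in $K$ by (\ref{closed}). So $d^+ = (\mcA^+, K)$ and $d^- = (\mcA^-, K)$ are cores.
They have the same group as $d$, so they belong to $\Gamma$ and $\lambda_{d^+} = \lambda_{d^-} = 1$.

Let $\varphi$ say that there are distinct $x$ and $y$ such that $R(x, \ldots, x)$ holds, and such that
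$R(x, \ldots, x, z)$ and $R(y, \ldots, y, z)$ differ in truth value for at most $p$ elements $z$.
In every member of $\mbT_n(d^+)$, two distinct elements of one $K$-orbit in $[p]$ are witnesses. Hence $\delta_{d^+}(\varphi) = 1$.
In a member of $\mbT_n(d^-)$, a witness $x$ must lie outside $[p]$, so $x$ and $y$ lie in different $K$-orbits.
By $(\dagger)$, each of the at most $n^2$ such pairs is a pair of witnesses with probability $O(n^p 2^{-n})$.
Hence $\delta_{d^-}(\varphi) = 0$, and (\ref{limit}) lies strictly between $0$ and $1$.
\end{proof}

\section{Unlabelled structures}\label{unlab}

\noindent
It remains to interpret the second weight function.

\begin{proof}[Proof of Theorem~\ref{unlabelled}]
Let $w(\mcM) = |\Aut(\mcM)|$. The isomorphism class of $\mcM$ in $\mbS_n$ has $n!/|\Aut(\mcM)|$ members, so its total weight is $n!$.
Thus a set $\mbX \subseteq \mbS_n$ that is closed under isomorphism consists of exactly $w(\mbX)/n!$ isomorphism classes.
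The sets counted in Theorems~\ref{ratios} and~\ref{laws} are closed under isomorphism, and $n!$ cancels in every quotient.
So the unlabelled statements are the weighted statements proved in Sections~\ref{estimates} and~\ref{limits}.
\end{proof}

\noindent
The labelled and unlabelled limits need not be equal.

\begin{exam}
Let $R$ be binary and the only symbol, and let $\mbC$ be the class defined by $\mbbZ_3 \leq \Aut(\mcM)$.
If a core $(\mcA, K)$ has size $p$ and $K$ has $q$ orbits on $[p]$, then
\[
P_K(n) \ = \ (n-p)^2 + 2q(n-p) \ = \ n^2 - 2(p-q)n + O(1).
\]
If $\mbbZ_3 \leq K$, then some orbit has at least three elements, so $p - q \geq 2$, with equality only for $p = 3$.
Hence the cores of maximal growth are those of size $3$, and they all have the same function $f_c$.
For these cores $K$ is transitive, and (\ref{closed}) says that $K = \Aut(\mcA)$.
Eight structures on $[3]$ are invariant under a $3$-cycle. Four have group $\mbbZ_3$ and four have group $\Sym_3$.
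So the proportion of members of $\mbC_n$ with $\Aut(\mcM) \cong \mbbZ_3$ converges to $4/8 = 1/2$ in the labelled case, and to
$4 \cdot 3/(4 \cdot 3 + 4 \cdot 6) = 1/3$ in the unlabelled case.
\end{exam}

\noindent
The example shows that the equality of the two limits asserted in Theorem~7.7 of the May 2013 version of \cite{AK} does not hold
in general. The reason is that Lemma~7.3 there omits the factor $|\Aut(\mcM)|$.
Their Theorem~1.3 asserts only the existence and rationality of the unlabelled limits and the finiteness of the set of limits of sentences,
and it is correct by the proof above.

\end{document}
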